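# Flatness and the universal flattening of toric morphisms

Claude

*Autonomous unpublished manuscript*

**Abstract.** We compute the universal flattening of a proper toric morphism, with its scheme structure, from the map of fans. Over a smooth base we determine exactly which monomial ideals define its strata. We then characterize flat toric morphisms, with no hypothesis on the base or the fibers. The obstruction to flatness lives on the primitive cones and is governed by Stickelberger relations in the local class groups of the base. For bases of dimension at most three we classify the flat primitive cones.

## 0. Introduction and outline.

**Introduction.**

Hu, Liu and Yau [H-L-Y, Proposition 2.1.4] describe the image of a toric morphism $f:X'\to X$ and its fibers as reduced varieties. They show that $f$ is flat over each torus orbit of the image. De Cataldo, Migliorini and Mustaţă [dC-M-M] revisit this description for proper $f$ and compute the cohomology of the fibers when $X'$ is simplicial. The stratification by orbits is usually too fine: it cuts up $X$ even when $f$ is the identity.

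Our first theme is the *universal* flattening, which records every base change that makes $f$ flat. Theorem 2.1.2 computes it from the fans. Parts (a) and (b) of that theorem, on the image and the scheme-theoretic fibers, are routine refinements of the works above; the new parts are (c) and (d). Theorem 2.2.1 says which strata occur. For dominant morphisms to $\mathbb A^n$, the stratum through the origin is defined by a sum of ideals $(x^\alpha,x^\beta)$ with $x^\alpha$ squarefree and prime to $x^\beta$, and every such sum occurs.

Our second theme is to decide when there is only one stratum. Kato's criterion [Ka] expresses flatness by equations in monoids. Criteria in terms of cones and lattices are known when the base is smooth [A-K] or the fibers are reduced [Ts], [Mo]. See [B-C-W, Sec. 2] for a recent account, with an example showing that equidimensionality is not enough. Theorem 3.1.2 removes both hypotheses by reducing the question to one finite abelian cover for each primitive cone.

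One might expect every flat toric cover to be pulled back from a smooth base. This is true for surfaces, and for threefolds there is exactly one family of exceptions (Theorem 3.3.1). In general the answer is arithmetic (Theorem 3.2.1). For instance, the elementary relations among the branch divisors are forced by flatness in odd prime degree $p$ exactly when $p\le19$.

**Convention 0.1 [schemes and fibers].** We work over $\mathbb C$. Toric varieties are normal, and fibers are scheme-theoretic. A morphism $\gamma:T\to X$ of schemes is *flattening* if $X'\times_XT\to T$ is flat. A *universal flattening* is a scheme that represents the functor of flattening morphisms.

**Outline.**

1. Background and notation.
2. The universal flattening of a toric morphism.
3. Flat toric morphisms.
4. Remarks on further study.

## 1. Background and notation.

• **Toric geometry.** See [Fu]. Let $f:X'=X_{\Sigma'}\to X=X_\Sigma$ be induced by $\varphi:N'\to N$, with dual $\psi:M\to M'$. The symbols $U_\sigma$, $O_\sigma$, $N_\sigma$ and $M(\sigma)=\sigma^\perp\cap M$ have their usual meaning, and $\sigma^\circ$ is the relative interior. We also use:

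- $P=\sigma^\vee\cap M$, $P^+=P\setminus\sigma^\perp$, $R=\mathbb C[P]$, and $I=\ker(R\to\mathbb C[M'])$, for the cone $\sigma$ under discussion;
- $Q_{\sigma'}=\sigma'^\vee\cap M'$;
- $\Sigma'_\sigma$: the set of $\sigma'\in\Sigma'$ with $\varphi(\sigma'^\circ)\subset\sigma^\circ$, or equivalently $f(O_{\sigma'})\subset O_\sigma$;
- $\Sigma_f$: the set of $\sigma$ with $\Sigma'_\sigma\ne\emptyset$;
- $L_\sigma=\psi(M(\sigma))$, its saturation $\widetilde L_\sigma$ in $M'$, and $\mathrm{Ind}(\sigma)=[\widetilde L_\sigma:L_\sigma]$;
- $Y_\sigma=\operatorname{Spec}\mathbb C[L_\sigma]\subset O_\sigma$ and $\widetilde Y_\sigma=\operatorname{Spec}\mathbb C[\widetilde L_\sigma]$.

As in [H-L-Y], the minimal elements $\tau'$ of $\Sigma'_\sigma$ are called *primitive*. The *relative star* of $\tau'$ consists of the images in $\varphi^{-1}(N_\sigma)_{\mathbb R}/(N'_{\tau'})_{\mathbb R}$ of the cones of $\Sigma'_\sigma$ that contain $\tau'$. When $f$ is dominant we regard $M$ as a subgroup of $M'$.

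• **Flatness.**

**Fact 1.1 [independence].** ([Ma, Theorem 7.10].) *In a flat module over a local ring, elements that are linearly independent modulo the maximal ideal are linearly independent.*

**Fact 1.2 [flattening stratification].** ([Mu, Lecture 8].) *A projective morphism to a noetherian scheme has a universal flattening, and it is a finite disjoint union of locally closed subschemes.*

• **Cyclotomic fields.** Let $p$ be an odd prime and $h_p^-$ the relative class number of $\mathbb Q(\zeta_p)$. Let $\mathcal R$ be the integral group ring of $\{\sigma_a\}=\mathrm{Gal}(\mathbb Q(\zeta_p)/\mathbb Q)$, and $\mathcal R^-$ the part on which $\sigma_{-1}$ acts by $-1$. The Stickelberger ideal is $\mathcal S=\mathcal R\cap\mathcal R\theta$, where $\theta=\sum_{a=1}^{p-1}\frac ap\sigma_a^{-1}$.

**Fact 1.3 [Iwasawa, Uchida].** ([Wa, Theorem 6.19], [Uc].) *One has $[\mathcal R^-:\mathcal S\cap\mathcal R^-]=h_p^-$. This number is $1$ if and only if $p\le19$.*

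## 2. The universal flattening of a toric morphism.

### 2.1 Image, fibers, and flattening.

**Definition 2.1.1 [flattening ideal].** Fix $\sigma\in\Sigma_f$. Let $E\subset M'$ be a nonempty set with $E+\psi(P)\subset E$, on which some $v'\in N'\cap\varphi^{-1}(\sigma^\circ)$ is bounded below. Put
$$B(E)=E\setminus(E+\psi(P^+)).$$
A *relation* is a tuple $(p,b,p',b')\in P\times E\times P\times E$ with $\psi(p)+b=\psi(p')+b'$. It is *essential* if $b,b'\in B(E)$ and $b-b'\notin L_\sigma$. Let $J(E)\subset R$ be generated by $I$ and the characters $\chi^p$ of the essential relations. Finally, put
$$J_\sigma=\sum_{\sigma'\in\Sigma'_\sigma}J(Q_{\sigma'}),\qquad Z_\sigma=\operatorname{Spec}R/J_\sigma\subset U_\sigma .$$

In an essential relation $p$ lies in $P^+$. Indeed, if $p\in M(\sigma)$, then $b\in B(E)$ forces $p'\in M(\sigma)$, and so $b-b'\in L_\sigma$. Hence $Z_\sigma\cap O_\sigma=Y_\sigma$.

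**Theorem 2.1.2 [toric morphism].** *Let $f$ be any toric morphism.*

*(a) The image of $f$ is $\bigsqcup_{\sigma\in\Sigma_f}Y_\sigma$. Its closure has the affine charts $\operatorname{Spec}\mathbb C[\psi(P)]$.*

*(b) For $\sigma\in\Sigma_f$ there is an isomorphism of schemes $f^{-1}(O_\sigma)\simeq\widetilde Y_\sigma\times F_\sigma$, and each fiber over a closed point of $Y_\sigma$ consists of $\mathrm{Ind}(\sigma)$ disjoint copies of $F_\sigma$. The charts of $F_\sigma$ have the monomial bases $B(Q_{\sigma'})/\widetilde L_\sigma$. Its irreducible components are the toric varieties of the relative stars of the primitive cones $\tau'$, with multiplicities $|B(Q_{\tau'})/M'(\tau')|$. If $f$ is proper, $F_\sigma$ is connected.*

*(c) A morphism $\gamma:T\to X$ is flattening if and only if $J_\sigma\mathcal O_{T,t}=0$ whenever $\sigma\in\Sigma_f$ and $\gamma(t)\in Y_\sigma$.*

*(d) If $f$ is proper, it has a universal flattening $\mathcal Z$, with an open cover by $X\setminus f(X')$ and the schemes $Z_\sigma$. For $\tau\prec\sigma$ in $\Sigma_f$, write $\tau\sim\sigma$ if no essential relation of any $Q_{\sigma'}$, $\sigma'\in\Sigma'_\sigma$, has $p\in\tau^\perp$. Then $Y_\tau$ and $Y_\sigma$ lie in the same connected component of $\mathcal Z$ if and only if $\tau$ and $\sigma$ are joined by a chain of such pairs. If $f$ is projective, these components are locally closed subschemes of $X$.*

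*Proof of Theorem 2.1.2.* For $\sigma'\in\Sigma'_\sigma$, the map $O_{\sigma'}\to O_\sigma$ is dual to $M(\sigma)\to M'(\sigma')$, so its image is $Y_\sigma$. The closure of $f(X')$ is defined in $U_\sigma$ by $I$. This gives (a).

The ring of $f^{-1}(O_\sigma)\cap U_{\sigma'}$ has basis $B(Q_{\sigma'})$. For all $\sigma'\in\Sigma'_\sigma$, both $Q_{\sigma'}$ and $B(Q_{\sigma'})$ are stable under $\widetilde L_\sigma$. A splitting $M'=\widetilde L_\sigma\oplus M''$ therefore splits off $\widetilde Y_\sigma$ from all these charts at once. The map to $O_\sigma$ is the projection followed by the étale cover $\widetilde Y_\sigma\to Y_\sigma$ of degree $\mathrm{Ind}(\sigma)$.

The support of $f^{-1}(O_\sigma)$ is the union of the $O_{\sigma'}$, so its components are the closures in it of the $O_{\tau'}$ with $\tau'$ primitive. Removing the factor $\widetilde Y_\sigma$ leaves the relative stars. The chart of $\tau'$ is supported on $O_{\tau'}$ and is free over $\mathbb C[M'(\tau')]$ of rank $|B(Q_{\tau'})/M'(\tau')|$. If $f$ is proper, the sets $\sigma'^\circ$ with $\sigma'\in\Sigma'_\sigma$ cover the convex set $\varphi^{-1}(\sigma^\circ)$. Hence the poset $\Sigma'_\sigma$ is connected, and so is $F_\sigma$. This gives (b).

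The remaining parts rest on the following lemma.

**Lemma 2.1.3 [flatness of a monomial module].** *Let $E$ be as in Definition 2.1.1, and let $B_0$ be a set of representatives of $B(E)/L_\sigma$.*

*(i) The $\chi^b$, $b\in B_0$, form a basis of $\mathbb C[E]\otimes_RR/J(E)$.*

*(ii) Let $C$ be a local $R$-algebra with $J(E)C\neq C$. Then $\mathbb C[E]\otimes_RC$ is flat over $C$ if and only if $J(E)C=0$.*

*Proof.* The function $v'$ is at least $1$ on $\psi(P^+)$ and is bounded below on $E$. Hence $E=B_0+\psi(P)$, and the free $R/I$-module with basis $(e_b)_{b\in B_0}$ surjects onto $\mathbb C[E]$. This map sends monomials to monomials. Its kernel is therefore spanned by the elements $\chi^pe_b-\chi^{p'}e_{b'}$ coming from relations with $b\neq b'$ in $B_0$. These relations are essential, so both coefficients lie in $J(E)$. This proves (i) and the "if" part of (ii).

Suppose that $\mathbb C[E]\otimes C$ is flat. By (i), the $\chi^b$ are independent over the residue field of $C$. By Fact 1.1 they are independent over $C$. Since $I\chi^b=0$, we get $IC=0$. Given an essential relation, choose $B_0$ to contain $b$ and $b'$. Then $\chi^p\chi^b=\chi^{p'}\chi^{b'}$ forces $\chi^p=0$ in $C$. □

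If $\gamma(t)\in Y_\sigma$, the points over $t$ lie in the charts $U_{\sigma'}$ with $\sigma'\in\Sigma'_\sigma$. Lemma 2.1.3(ii) with $C=\mathcal O_{T,t}$ now gives (c).

For (d), take $v'\in N'\cap\varphi^{-1}(\sigma^\circ)$. Its one-parameter subgroup has a limit in $O_\sigma$ at every point of $U_\sigma$. Hence:

$(*)$ *Every nonempty closed $T_{N'}$-invariant subset of $U_\sigma$ meets $O_\sigma$.*

Let $f$ be proper. The complement in $f^{-1}(U_\sigma)$ of the charts $U_{\sigma'}$, $\sigma'\in\Sigma'_\sigma$, has a closed invariant image that misses $O_\sigma$. So it is empty, and $Z_\sigma\to X$ is flattening by Lemma 2.1.3(i).

Now let $\gamma$ be flattening and $\gamma(t)\in Z_\sigma$. Lemma 2.1.3(ii) gives $J_\sigma\mathcal O_{T,t}=0$. Since $J_\sigma$ is finitely generated, it vanishes near $t$. Thus the set-theoretic preimage of $Z_\sigma$ is open in $T$, and on it $\gamma$ factors through the scheme $Z_\sigma$. In other words, $Z_\sigma$ represents an open subfunctor of the flattening functor. So does $X\setminus f(X')$, and these subfunctors cover. The flattening functor is a Zariski sheaf, so it is representable.

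Each $Z_\sigma$ is invariant, and is connected by $(*)$. It is a union of sets $Y_\tau$ with $\tau\prec\sigma$, and it contains $Y_\tau$ exactly when $\tau\sim\sigma$. This describes the components of $\mathcal Z$. The last assertion is Fact 1.2. This completes the proof of Theorem 2.1.2. □

**Lemma 2.1.4 [finite computation].** *The relations of $Q_{\sigma'}$ form a finitely generated monoid. To generate $J(Q_{\sigma'})$ it suffices to use $I$ and the essential members of any generating set.*

*Proof.* The relations are the lattice points of a rational polyhedral cone. Write an essential relation as a sum of generators $(p_i,b_i,p_i',b_i')$. The complement of $B(Q_{\sigma'})$ is an ideal of $Q_{\sigma'}$, so all $b_i,b_i'$ lie in $B(Q_{\sigma'})$. Some $b_i-b_i'$ is not in $L_\sigma$. That generator is essential, and $\chi^{p_i}$ divides $\chi^p$. □

### 2.2 The strata that occur.

Let $f$ be dominant. The ideal $J_\sigma$ is then monomial, and its definition involves exponents only modulo $M(\sigma)$ and $\widetilde L_\sigma$. Replacing $N,N'$ by $N_\sigma,\varphi^{-1}(N_\sigma)$, we may assume that $X=U_\sigma$ with $\sigma$ of full dimension. Inclusions of monomial ideals can then be checked at the fixed point.

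For a rational polyhedron $\Pi\subset M_{\mathbb R}$ with recession cone $\sigma^\vee$, put
$$K(\Pi)=\sum_{k\ge1}J(k\Pi\cap M),$$
where Definition 2.1.1 is applied to the identity morphism. An ideal $(x^\alpha,x^\beta)\subset\mathbb C[x_1,\dots,x_n]$ is *elementary* if $\alpha$ and $\beta$ are nonzero, have disjoint supports, and $\alpha\in\{0,1\}^n$.

**Theorem 2.2.1 [classification of strata].**

*(a) The ideals $J_\sigma$ of the surjective projective toric morphisms to $U_\sigma$ are exactly the finite sums of ideals $K(\Pi)$. Each is realized by a morphism with connected fibers.*

*(b) Let $U_\sigma=\mathbb A^n$. For every dominant toric morphism whose image contains the origin, $J_\sigma$ is a finite, possibly empty, sum of elementary ideals. Conversely, every such sum is realized by a surjective projective toric morphism with connected fibers.*

*Proof.* *(a) Necessity.* Write $X'=\operatorname{Proj}\bigoplus_k\mathbb C[k\Delta\cap M']$, where $\Delta$ is the polyhedron of a very ample divisor. Its recession cone is $\sigma^\vee$. By Serre vanishing there is $k_0$ such that, for $k\ge k_0$, the module $\mathbb C[k\Delta\cap M']\otimes R/J_\sigma$ is the module of sections of $\mathcal O(k)$ on $f^{-1}(Z_\sigma)$ and is flat over $Z_\sigma$. Put $K=\sum_{k\ge k_0}J(k\Delta\cap M')$.

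Lemma 2.1.3(ii) gives $K\subset J_\sigma$. By Lemma 2.1.3(i), $X'$ is flat over $R/K$, so $J_\sigma\subset K$. An essential relation stays within one coset of $M$. Hence $K$ is the sum of the ideals $J(\Pi_{k,q}\cap M)$ for the nonempty polyhedra
$$\Pi_{k,q}=(k\Delta-q)\cap M_{\mathbb R},\qquad k\ge k_0,\ q\in M'.$$
Since $j\Pi_{k,q}=\Pi_{jk,jq}$, we have $K=\sum K(\Pi_{k,q})$. Finitely many terms suffice.

*(a) Sufficiency.* Let $K=\sum_{i=0}^rK(\Pi_i)$. Repeating a term, assume $r\geq1$. Translating by lattice points, assume $\Pi_i\subset\sigma^\vee$.

Fix $i$, and let $t_1,\dots,t_r$ be the coordinates on the $i$-th standard chart of $\mathbb P^r$. Put $A_j=\mathbb C[j\Pi_i\cap M]$ for $j\geq1$ and $A_j=R$ for $j\le0$. With $|u|=\sum u_l$, form the Rees algebra
$$\mathcal A=\bigoplus_{k\ge0}\ \bigoplus_{u\in\mathbb N^r}A_{k-|u|}\,t^uw^k\subset R[t,w].$$
Its exponents are the lattice points of the cone generated by $\sigma^\vee\times\mathbb R^r_{\ge0}\times0$, by $\Pi_i\times0\times1$, and by the vectors $(0,e_l,1)$. So $\operatorname{Proj}\mathcal A$ is a normal toric blow-up of $U_\sigma\times\mathbb A^r$, and it is an isomorphism away from $t=0$. Each standard chart contains only one fixed point of $\mathbb P^r$. The $r+1$ blow-ups therefore glue to a blow-up $X'$ of $U_\sigma\times\mathbb P^r$. The map $X'\to U_\sigma$ is projective with connected fibers.

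Each $A_j\otimes R/K$ is free, so $X'$ is flat over $R/K$, and $J_\sigma\subset K$. On the other hand, the chart $t_1w\ne0$ has the ring
$$\bigoplus_{u\in\mathbb Z\times\mathbb N^{r-1}}A_{-|u|}\,t^u,$$
which contains every $A_j$ as a direct summand. So every $A_j$ becomes flat over $Z_\sigma$, and Lemma 2.1.3(ii) gives $K\subset J_\sigma$.

*(b) Necessity.* Let $b\neq b'$ be elements of $B(Q_{\sigma'})$ with $d=b'-b\in M=\mathbb Z^n$. The positive and negative parts $d^+,d^-$ are both nonzero. By definition, $J_\sigma$ is the sum of the ideals $(x^{d^+},x^{d^-})$ that arise in this way.

Let $a=\max|d_i|$. Exchanging $b$ and $b'$ if necessary, assume $d_j=-a$ for some $j$. Let $e=\lceil d/a\rceil$, rounded coordinatewise, and let $\alpha$ be the indicator vector of the support of $d^+$. Then $e\le\alpha$ and $e_j=-1$. The lattice point
$$b+e=\left(1-\tfrac1a\right)b+\tfrac1a\,b'+\left(e-\tfrac da\right)$$
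lies in $\sigma'^\vee$ by convexity. Write $b+e=b''+p''$ with $b''\in B(Q_{\sigma'})$ and $p''\in\mathbb N^n$. Then $b''\ne b$, because $e_j<0$. So $(\alpha,\,b,\,\alpha-e+p'',\,b'')$ is an essential relation, and
$$(x^{d^+},x^{d^-})\subset(x^\alpha,x^{d^-})\subset J_\sigma .$$
The middle ideal is elementary.

*(b) Sufficiency.* For an elementary ideal $(x^\alpha,x^\beta)$, take $\Pi=[\alpha,\beta]+\mathbb R^n_{\ge0}$. If a lattice point dominates $s\alpha+(k-s)\beta$ with $0\le s\le k$, it also dominates $\lceil s\rceil\alpha+(k-\lceil s\rceil)\beta$. Thus $B(k\Pi\cap M)$ consists of the points $j\alpha+(k-j)\beta$, $0\le j\le k$, and $K(\Pi)=(x^\alpha,x^\beta)$. Now apply (a). The empty sum is realized by the identity. □

### 2.3 Examples.

**Example 2.3.1 [possible and impossible strata].** For dominant morphisms to $\mathbb A^2$, the nonzero ideals $J_\sigma$ are exactly $(x,y^k)$ and $(x^k,y)$ with $k\ge1$. In $\mathbb A^n$, the ideal $(x_1)+\mathfrak a$ occurs for every nonzero proper monomial ideal $\mathfrak a$ in $x_2,\dots,x_n$. So strata can be reducible and can have embedded components. The ideal $(xy,yz,zx)$ of the three axes never occurs, because it contains no two coprime monomials.

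**Example 2.3.2 [the image].** The map $(s,t)\mapsto(s^2,st,t)$ has a non-normal image, and its fiber over $(1,0,0)$ has two points. Thus the toric variety of the fan $\Sigma\cap\varphi(N'_{\mathbb R})$, identified with the image in [H-L-Y], is in general only the normalization of the closure of the image (cf. [dC-M-M, Sec. 2]).

**Example 2.3.3 [the hypotheses in Theorem 2.1.2(d)].** For $\mathrm{Bl}_0\mathbb A^2\times\mathbb C^*\to\mathbb A^3$, every infinitesimal neighborhood of the origin is flattening. If a universal flattening existed, the spectrum of the completed local ring would also be flattening. It is not, so properness cannot be dropped.

Projectivity cannot be dropped from the last assertion either. The following is a toric version of Hironaka's construction; Kresch [Kr] gave examples of proper morphisms with no flattening stratification. Let $C\subset\mathbb P^3$ be a plane triangle of invariant lines, given by $(z,xy)$ near each vertex. Away from one vertex $o$, blow up $C$. Near $o$, blow up $V(z,x)$ and then the strict transform of $V(z,y)$.

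At the other vertices $J_\sigma=(z,xy)$, since the preimage of $C$ is a $\mathbb P^1$-bundle and $z\cdot(xy/z)=xy\cdot1$ is an essential relation. At $o$ we have $J_\sigma=(z,x)$, since the preimage of that line is an integral surface and $z\cdot(x/z)=x\cdot1$ is essential. The component of $\mathcal Z$ over $C$ is thus a chain of three curves. It maps bijectively, but not isomorphically, onto $C$.

## 3. Flat toric morphisms.

### 3.1 Reduction to primitive cones.

Write $v_\rho$ for the primitive generator of a ray $\rho$ of $\sigma$, and $D_\rho$ for the corresponding divisor on $U_\sigma$.

**Definition 3.1.1 [obstruction class].** Let $N_\sigma\to G$ be a surjection onto a finite abelian group, and let $\widehat G=\operatorname{Hom}(G,\mathbb Q/\mathbb Z)$. Lift $c\in\widehat G$ to $u:N_\sigma\to\mathbb Q$, and put
$$\lambda(c)=\Big[\sum_\rho\lfloor u(v_\rho)\rfloor D_\rho\Big]\in\mathrm{Cl}(U_\sigma).$$
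This class does not depend on $u$. If $\tau'\in\Sigma'_\sigma$ maps bijectively onto $\sigma$, we apply this to $G_{\tau'}=N_\sigma/\varphi(N'_{\tau'})$ and write $\lambda_{\tau'}$.

**Theorem 3.1.2 [flatness].** *A toric morphism is flat if and only if it is dominant and, for every $\sigma$, every primitive $\tau'\in\Sigma'_\sigma$ satisfies:*

*(1) $\varphi$ maps $\tau'$ bijectively onto $\sigma$;*

*(2) $\lambda_{\tau'}=0$.*

*Given dominance and (1), the fiber component of $\tau'$ has multiplicity at least $|G_{\tau'}|$, with equality if and only if (2) holds.*

Condition (1) alone is the equidimensionality criterion of [H-L-Y, Corollary 2.1.13].

*Proof.* Flat morphisms are open, so we may assume that $f$ is dominant. By Lemma 2.1.3, $U_{\sigma'}\to U_\sigma$ is flat if and only if $Q_{\sigma'}$ has no essential relation. Since $M=P-P$, this means:

$(**)$ *For every $q\in Q_{\sigma'}$, the set $Q_{\sigma'}\cap(q+M)$ has the form $b+P$.*

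*Primitive cones.* Let $\tau'$ be primitive. Then $\varphi$ is injective on its span. Otherwise we could move a point of $\tau'^\circ$ along $\ker\varphi$ into a proper face, and that face would lie in $\Sigma'_\sigma$. If $(**)$ holds for $\tau'$, then $Q_{\tau'}\cap M=P$, because $0\in B(Q_{\tau'})$. By duality $\varphi(\tau')=\sigma$, which gives (1).

Now assume (1), and let $s$ be the inverse of $\varphi$ on the span of $\tau'$. As $q$ runs through $M'$, the functionals $u=q\circ s$ run through all lifts of all characters of $G_{\tau'}$. We have
$$Q_{\tau'}\cap(q+M)=q+\{m\in M:\ m(v_\rho)\ge-\lfloor u(v_\rho)\rfloor\text{ for all }\rho\}.$$
The set in braces gives the sections of the divisor $\sum\lfloor u(v_\rho)\rfloor D_\rho$. It is a translate of $P$ exactly when that divisor is principal. Hence $(**)$ for $\tau'$ is equivalent to (2).

Also, each character $c$ contributes at least one element to $B(Q_{\tau'})/M'(\tau')$, and exactly one when $\lambda_{\tau'}(c)=0$. With Theorem 2.1.2(b), this gives the statement on multiplicities.

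*Other cones.* Assume (1) and (2) for all primitive cones. Let $\sigma'\in\Sigma'_\sigma$ and $q\in Q_{\sigma'}$. As in Molcho's proof for reduced fibers [Mo], we look for a face on which $q$ is minimal.

Fix $w\in\sigma^\circ$. Since $\sigma'$ has a primitive face, the polyhedron $\sigma'\cap\varphi^{-1}(w)$ is nonempty. It contains no line and $q\geq0$ on it, so $q$ attains its minimum at a vertex. Let $\tau'$ be the face of $\sigma'$ with this vertex in its relative interior. Then $\tau'\in\Sigma'_\sigma$, and $\varphi$ is injective on its span. The primitive faces of $\tau'$ in $\Sigma'_\sigma$ have dimension $\dim\sigma$, so $\tau'$ is itself primitive. Define $s$ and $u$ as above.

For $x\in\sigma'$ and small $\epsilon>0$, the point $\epsilon x+s(w-\epsilon\varphi(x))$ lies in $\sigma'\cap\varphi^{-1}(w)$. Minimality at $s(w)$ gives $q(x)\ge u(\varphi(x))$. By (2), there is $m\in M$ with $m(v_\rho)=\lfloor u(v_\rho)\rfloor$ for all $\rho$. Then $b=q-m$ satisfies
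$$b(x)\ge(u-m)(\varphi(x))\ge0\qquad(x\in\sigma').$$
So $b\in Q_{\sigma'}$, and
$$b+P\subset Q_{\sigma'}\cap(q+M)\subset Q_{\tau'}\cap(q+M)=b+P.$$
This proves $(**)$ for $\sigma'$. □

### 3.2 The Stickelberger relations.

It remains to solve the equation $\lambda=0$. From now on $\sigma$ has full dimension. A surjection $N\to G$ defines a *toric $G$-cover* of $U_\sigma$, given by the same cone in the kernel lattice. By Theorem 3.1.2, this cover is flat if and only if $\lambda=0$.

Let $g_\rho\in G$ be the image of $v_\rho$, and let $G^\bullet=G\setminus\{0\}$. For $g\in G^\bullet$ and $x\in\mathbb Z^{G^\bullet}$, put
$$D_g=\sum_{g_\rho=g}D_\rho,\qquad D(x)=\sum_gx_gD_g .$$
With $\{\cdot\}$ denoting the fractional part, define for $c,c'\in\widehat G$
$$\theta_c=(\{c(g)\})_{g\in G^\bullet},\qquad \varepsilon_{c,c'}=\theta_c+\theta_{c'}-\theta_{c+c'}\in\{0,1\}^{G^\bullet}.$$

The *Stickelberger lattice* $S_G$ is the span of the $\varepsilon_{c,c'}$. The map $c\mapsto\theta_c$ is additive modulo $S_G$, and $\theta_c$ is integral only for $c=0$. Hence
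$$S_G=\mathbb Z^{G^\bullet}\cap\sum_c\mathbb Z\theta_c,\qquad S_G\otimes\mathbb Q=\sum_c\mathbb Q\theta_c .$$

Let $W_G$ be the lattice of integral $x$ such that $x_g+x_{-g}$ depends only on the subgroup $\langle g\rangle$. We call $D(x)\sim0$, for $x\in W_G$, the *elementary relations*. They are generated by $D_g\sim D_{-g}$ and by $\sum D_g\sim0$, where the sum runs over the generators, up to sign, of a nonzero cyclic subgroup.

**Theorem 3.2.1 [flat covers].**

*(a) A toric $G$-cover is flat if and only if $D(x)\sim0$ for all $x\in S_G$ and $\lambda$ vanishes on a set of generators of $\widehat G$.*

*(b) $S_G$ has finite index in $W_G$. If $\mathrm{Cl}(U_\sigma)$ is torsion-free, the cover is flat if and only if the elementary relations hold.*

*(c) For every $G$ there is a flat toric $G$-cover on which $D(x)\sim0$ holds only for $x\in S_G$.*

*(d) If $G=\mathbb Z/p$ with $p$ an odd prime, then $W_G/S_G$ has order $h_p^-$. Hence the elementary relations hold on all flat toric covers of degree $p$ if and only if $p\le19$.*

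*Proof of Theorem 3.2.1.* *(a)* Comparing floors gives
$$\lambda(c+c')-\lambda(c)-\lambda(c')=[D(\varepsilon_{c,c'})].$$
This is the toric form of Pardini's fundamental relations [Pa], [A-P]. It shows that $\lambda$ is a homomorphism exactly when $D(x)\sim0$ on $S_G$, and (a) follows.

For (b) we need Celaya's extension [Ce] of the terminal lemma [Re]. We include a proof.

**Lemma 3.2.2 [relations among fractional parts].** *A vector $a\in\mathbb Q^{G^\bullet}$ is orthogonal to every $\theta_c$ if and only if $a_g=a_{-g}$ for all $g$ and $\sum_{\langle g\rangle=H}a_g=0$ for every nonzero cyclic subgroup $H$.*

*Proof.* The conditions are sufficient, because $\{c(g)\}+\{c(-g)\}$ depends only on $c$ and $\langle g\rangle$.

Conversely, let $a$ be orthogonal to every $\theta_c$. Let $H$ be maximal among the cyclic subgroups having a generator in the support of $a$. It suffices to verify the conditions for $H$, since we may then subtract that part of $a$ and repeat.

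For $g$ of order $r$, the finite Fourier expansion of the fractional part is
$$\{c(g)\}=\frac{r-1}{2r}+\frac1{2r}\sum_{j=1}^{r-1}\Big(-1+i\cot\frac{\pi j}r\Big)e^{2\pi i\,c(jg)}.$$
Let $r=|H|$ and let $h$ generate $H$. In $\sum_g a_g\{c(g)\}=0$, take the coefficient of the function $c\mapsto e^{2\pi i\,c(h)}$. By maximality only generators of $H$ contribute, and we get
$$\sum_{j\in(\mathbb Z/r)^\times}a_{j^{-1}h}\Big(-1+i\cot\frac{\pi j}r\Big)=0 .$$
The real part is the required sum condition. The imaginary part, for all $h$, says that a convolution on $(\mathbb Z/r)^\times$ vanishes. For each odd Dirichlet character $\xi$ modulo $r$,
$$\sum_j\xi(j)\cot\frac{\pi j}r=\frac{2r}\pi L(1,\xi)\ne0 .$$
So the odd Fourier coefficients of $a$ on the generators of $H$ vanish, and $a_g=a_{-g}$ there. □

*(b)* The orthogonal complement of the vectors in Lemma 3.2.2 is $W_G\otimes\mathbb Q$. Hence $S_G\otimes\mathbb Q=W_G\otimes\mathbb Q$, and $S_G\subset W_G$ has finite index. In $\mathrm{Cl}(U_\sigma)\otimes\mathbb Q$ we have $\lambda(c)=-\sum_g\{c(g)\}[D_g]$. If the class group is torsion-free, it follows that $\lambda=0$ exactly when $[D(x)]=0$ on $W_G$.

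*(c)* Let $A=\mathbb Z^{G^\bullet}/S_G$, with quotient map $\pi$. Let $M$ be the kernel of the surjection
$$(\mathbb Z^{G^\bullet})^4\to A,\qquad(x_1,x_2,x_3,x_4)\mapsto\pi(x_1+x_2-x_3-x_4),$$
and let $\sigma^\vee$ be the intersection of $M_{\mathbb R}$ with the positive orthant.

The all-ones vector lies in $M$, so $\sigma^\vee$ has full dimension. Every coordinate has a twin with the same image in $A$. Moving one unit from a coordinate of the all-ones vector to its twin gives a point of $M$ that vanishes at that coordinate and is positive elsewhere. Thus the coordinates are the primitive generators of distinct rays of $\sigma$, and $\mathrm{Cl}(U_\sigma)=A$.

The map $c\mapsto(\theta_c,0,0,0)$ is an injective homomorphism $\widehat G\to M_{\mathbb Q}/M$. Its dual is a surjection $N\to G$. This surjection sends the coordinate $g$ of the first block to $g$, and the coordinates of the other blocks to $0$. Since $\lfloor\theta_c\rfloor=0$, we have $\lambda=0$, so the cover is flat. Finally, $[D(x)]=\pi(x)$.

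*(d)* Identify $\mathbb Z^{G^\bullet}$ with $\mathcal R$ by $e_a\mapsto\sigma_a^{-1}$. The nonzero $\theta_c$ become the elements $\sigma_c\theta$, so $S_G=\mathcal S$. The homomorphism $W_G\to\mathbb Z$, $x\mapsto x_g+x_{-g}$, has kernel $\mathcal R^-$. It sends $\varepsilon_{c,c}$ to $1$ for $c\neq0$. Hence $W_G=\mathcal R^-+\mathcal S$ and
$$W_G/S_G\simeq\mathcal R^-/(\mathcal S\cap\mathcal R^-).$$
Fact 1.3, together with (a) and (c), completes the proof of Theorem 3.2.1. □

### 3.3 Bases of dimension at most three.

Call a toric cover *standard* if every $D_g$ is the divisor of a character $\chi^{m_g}$ and the map $N\to G$ is $v\mapsto\sum m_g(v)\,g$. The lift $u=\sum_g\{c(g)\}m_g$ of $c$ then takes values in $[0,1)$ on all $v_\rho$, so the cover is flat. It is the pull-back of a toric cover of affine space along $(\chi^{m_g})_{D_g\ne0}$.

Conversely, a flat cover with all $D_g$ principal is standard. Indeed, flatness gives a lift of $c$ with values $\{c(g_\rho)\}$ on the $v_\rho$, and this lift must be $\sum_g\{c(g)\}m_g$.

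**Theorem 3.3.1 [surfaces and threefolds].** *Let $\dim\sigma\le3$. A toric cover of $U_\sigma$ is flat if and only if it is standard or is of the following type. The base $U_\sigma$ is the conifold, with rays $v_1+v_2=v_3+v_4$. The group is $G=\mathbb Z/r$, and $(g_1,g_2,g_3,g_4)=(1,-1,a,-a)$ for a unit $a\neq\pm1$.*

*Proof.* On the conifold, the class group is $\mathbb Z$ and $D_1\sim D_2\sim-D_3\sim-D_4$. The listed covers are therefore flat by Theorem 3.2.1(b). They are not standard, as $D_1$ is not principal.

Now take any flat cover. Let $\Gamma$ be the set of nonzero $g_\rho$, and let $S\subset\mathbb Z^\Gamma$ be the projection of $S_G$. It is generated by $0/1$ vectors. Sending $x\in S$ to the character with divisor $D(x)$ embeds $S$ in $M$. So $\operatorname{rank}S\le3$.

Lemma 3.2.2 computes the orthogonal complement of $S$. A cyclic subgroup that has $k\geq2$ pairs $\pm g$ of generators in $\Gamma$ contributes $k-1$ to its dimension, and other subgroups contribute nothing. Such a subgroup contributes at least $k+1$ to the rank of $S$. This leaves two cases.

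*Case (1): $|\Gamma|\le3$ and $S$ has finite index in $\mathbb Z^\Gamma$.* A nonsingular $0/1$ matrix of size at most $3$ is unimodular unless its rows are $(1,1,0)$, $(1,0,1)$, $(0,1,1)$. So either $S=\mathbb Z^\Gamma$ and the cover is standard, or $\Gamma=\{g_1,g_2,g_3\}$ and $S$ is the lattice of vectors with even sum.

Suppose the latter. All three rows above then occur as restrictions of vectors $\varepsilon_{c,c'}$. The support of $\varepsilon_{c,c'}$ is contained in that of $c$. The support of $c$ on $\Gamma$ has even size, since its indicator is $\varepsilon_{c,-c}$. Hence there are characters $c$ and $c'$ with supports $\{g_1,g_2\}$ and $\{g_1,g_3\}$ on $\Gamma$. After changing signs, both $\{c(g_1)\}$ and $\{c'(g_1)\}$ are at least $\frac12$. Then $\varepsilon_{c,c'}$ restricts to $(1,0,0)$, a contradiction.

*Case (2): $\Gamma=\{g,-g,g',-g'\}$ consists of four generators of one cyclic subgroup, and $S$ has rank $3$.* Then $S$ has finite index in $M$. The functional $v_\rho$ restricts on $S$ to the coordinate $g_\rho$, or to zero if $g_\rho=0$. Hence no $g_\rho$ is zero, and distinct rays have distinct $g_\rho$. So $\sigma$ has four rays, and they embed $M$ as
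$$S\subset M\subset\Lambda=\{x\in\mathbb Z^4:x_1+x_2=x_3+x_4\}.$$
The nonzero $0/1$ vectors of $\Lambda$ are $(1,0,1,0)$, $(1,0,0,1)$, $(0,1,1,0)$, $(0,1,0,1)$ and $(1,1,1,1)$. Any three independent ones generate $\Lambda$. Therefore $M=\Lambda$, and $U_\sigma$ is the conifold. The $v_i$ generate $N$, so $G=\langle g\rangle$. □

Theorems 3.1.2 and 3.3.1 together describe all flat toric morphisms to bases of dimension at most three. The smallest nonstandard cover has degree $5$ and type $(1,-1,2,-2)$.

## 4. Remarks on further study.

Two questions are not settled here.

**Problem 4.1 [strata over a singular base].** Theorem 2.2.1(a) reduces the list of strata to the ideals $K(\Pi)$. Find a closed description of these ideals, comparable to Theorem 2.2.1(b), when $\sigma$ is singular.

**Problem 4.2 [the Stickelberger quotient].** Determine $W_G/S_G$ for an arbitrary finite abelian group $G$. By Theorem 3.2.1(c), this finite group measures exactly how the elementary relations can fail on a flat cover.
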